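\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\cpr}{cpr}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the linear gap for the maximal cp-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lavi's theorem that the maximal cp-rank in order
$n\ge5$ is at least $n(n-3)/2$ for odd $n$ and at least $n(n-3)/2-1$ for
even $n$. A single construction serves both parities. It rests on the
triangle inequality and Jensen's inequality for two random variables with
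the same mean.
\end{abstract}

\section{Introduction}

Let $\R_+^n$ be the nonnegative orthant of $\R^n$, and let $e_1,\ldots,e_n$
be the standard basis. A matrix is \textbf{completely positive} if it has
the form $A=b_1b_1\T+\cdots+b_sb_s\T$ with $b_1,\ldots,b_s\in\R_+^n$. The
smallest such $s$ is its \textbf{cp-rank} $\cpr(A)$. These matrices form a
convex cone $\CP_n$, and we study
\begin{equation}
p_n=\max_{A\in\CP_n}\cpr(A).
\end{equation}
A symmetric matrix is \textbf{copositive} if its quadratic form is
nonnegative on $\R_+^n$.

The conjecture of Drew, Johnson, and Loewy \cite{DJL} that
$p_n=\lfloor n^2/4\rfloor$ for $n\ge4$ was refuted for all $n\ge7$ by Bomze,
Schachinger, and Ullrich \cite{BSU1,BSU2}, who also showed that
$p_n=n^2/2+O(n^{3/2})$. Shaked-Monderer, Berman, Bomze, Jarre, and
Schachinger proved that $p_n\le\binom{n+1}2-4$ for $n\ge5$
\cite[Corollary~5.2]{SBBJS}. Lavi \cite{Lavi} recently brought the lower
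bound within $O(n)$ of this upper bound. We refer to that paper for further
history and for comparisons in small orders.

\begin{theorem}[{\cite[Theorem~1.1]{Lavi}}]\label{thm:main}
Let $n\ge5$, and let $\varepsilon_n$ be $0$ for odd $n$ and $1$ for even
$n$. Then
\begin{equation}\label{eq:main}
\boxed{\frac{n(n-3)}2-\varepsilon_n\ \le\ p_n\ \le\ \binom{n+1}2-4.}
\end{equation}
\end{theorem}

Our contribution is a simpler proof of the lower bound. The upper bound is
the published result just quoted, as it is in \cite{Lavi}. Its proof is
recalled in the appendix for completeness.

The method of \cite{BSU1,BSU2,Lavi} requires a copositive matrix whose form
vanishes on only finitely many rays of $\R_+^n$. Lavi constructs a
trigonometric circulant of odd order and finds its zeros through the
geometry of a regular polygon and a minimization argument. The resulting
dimension is computed by Fourier analysis in odd order, and then through the
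cycle space of a bipartite graph in even order.

We observe that the form need only be nonnegative on the part of $\R_+^n$
lying in a subspace (Section~\ref{sec:principle}). We choose the subspace so
that the odd and the even coordinates describe two distributions with a
common mean. Nonnegativity is then a one-line inequality, and its equality
case lists the zeros (Section~\ref{sec:form}). A short elimination bounds
the dimension for all $n$ at once (Section~\ref{sec:dim}).

No result of \cite{Lavi} is assumed, but we owe two ideas to it. First, our
form was suggested by a degenerate limit of Lavi's family. For $n=2m+1$, the
relabeling $i\mapsto mi\bmod n$ turns the supports of our zeros into Lavi's
surrounding triples. Second, the rescaling of entries in
Lemma~\ref{lem:rescale} is adapted from \cite[Lemma~4.1]{Lavi}.

\section{Finite zero sets in a subspace}\label{sec:principle}

For $L=\R^n$, the next lemma is the principle of \cite[Lemma~2.1]{BSU1} and
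\cite[Lemmas~2.1--2.2]{BSU2}. Allowing a subspace adds one line to its
proof.

\begin{lemma}[zeros in a subspace]\label{lem:principle}
Let $L$ be a subspace of $\R^n$, and let $Q$ be a quadratic form on $\R^n$
that is nonnegative on $L\cap\R_+^n$. Suppose that the zeros of $Q$ in
$L\cap\R_+^n$ are exactly the nonnegative multiples of the vectors in a
finite set $U$. Then
\begin{equation}\label{eq:h}
p_n\ \ge\ h:=\dim\operatorname{span}\{uu\T:u\in U\}.
\end{equation}
\end{lemma}

\begin{proof}
The matrices $uu\T$ generate a convex cone of dimension $h$, which is not
contained in finitely many subspaces of smaller dimension. So we can choose
$A=\sum_{u\in U}\lambda_uuu\T$, with all $\lambda_u\ge0$, that is not a
linear combination of fewer than $h$ of them.

Let $A=\sum_{r=1}^sb_rb_r\T$ with $b_r\in\R_+^n$. For $v\perp L$ we have
$\sum_r(v\T b_r)^2=v\T Av=0$, so every $b_r$ lies in $L$. Since $Q(x)$ is a
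linear function of $xx\T$, we also have
$\sum_rQ(b_r)=\sum_u\lambda_uQ(u)=0$. The terms $Q(b_r)$ are nonnegative, so
they all vanish. Thus every $b_r$ is a multiple of a vector in $U$, and
$s\ge h$ by the choice of $A$.
\end{proof}

\section{A quadratic form from two distributions}\label{sec:form}

Fix $n\ge5$; all indices lie in $\{1,\ldots,n\}$. Let $L$ be the subspace of
$\R^n$ given by
\begin{equation}\label{eq:L}
\sum_{i\text{ odd}}x_i=\sum_{i\text{ even}}x_i,\qquad
\sum_{i\text{ odd}}i\,x_i=\sum_{i\text{ even}}i\,x_i.
\end{equation}
Summing over ordered pairs $(i,j)$, put
\begin{equation}\label{eq:Q}
Q(x)=\sum_{i,j\text{ odd}}|i-j|\,x_ix_j
+\sum_{i,j\text{ even}}|i-j|\,x_ix_j
-\sum_{i\text{ odd},\ j\text{ even}}|i-j|\,x_ix_j.
\end{equation}
Call a triple $i<j<k$ \textbf{alternating} if $j-i$ and $k-j$ are both odd.
Let $U$ consist of the vectors
\begin{equation}\label{eq:u}
u^{ijk}=(k-j)e_i+(k-i)e_j+(j-i)e_k,
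\end{equation}
one for each alternating triple. For example, when $n=5$ these are
\[
(1,2,1,0,0),\quad(0,1,2,1,0),\quad(0,0,1,2,1),\quad
(3,4,0,0,1),\quad(1,0,0,4,3).
\]

\begin{proposition}[alternating zeros]\label{prop:zeros}
The form $Q$ is nonnegative on $L\cap\R_+^n$, and its zeros there are
exactly the nonnegative multiples of the vectors in $U$.
\end{proposition}

\begin{proof}
Let $x\in L\cap\R_+^n$ be nonzero, and scale it so that both sides of the
first equation in \eqref{eq:L} equal $1$. Let $X$ be a random variable taking
each odd $i$ with probability $x_i$, and let $Y$ take each even $i$ with
probability $x_i$. By the second equation, $X$ and $Y$ have the same mean
$\mu$. Let $X',Y'$ be copies of $X,Y$, with all four variables independent.
Then
\[
Q(x)=\E|X-X'|+\E|Y-Y'|-\E|X-Y|.
\]
The triangle inequality and the standard symmetrization by Jensen's
inequality give
\begin{equation}\label{eq:chain}
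\E|X-Y|\ \le\ \E|X-\mu|+\E|Y-\mu|\ \le\ \E|X-X'|+\E|Y-Y'|.
\end{equation}
Hence $Q(x)\ge0$, and $Q(x)=0$ exactly when both steps are equalities.

The first step is an equality if $X$ or $Y$ is constant, since that constant
is $\mu$. Otherwise each exceeds $\mu$ with positive probability. By
independence they do so together with positive probability, and the step is
strict.

The second step averages $|a-\mu|=|\E(a-X')|\le\E|a-X'|$ over the values $a$
that $X$ takes with positive probability, and likewise for $Y$. Equality
holds at $a$ exactly when $a-X'$ does not take both signs, that is, when $a$
is the least or the greatest value of $X$. So the second step is an equality
exactly when $X$ and $Y$ take at most two values each.

Thus $Q(x)=0$ if and only if one variable is a constant $j$ and the other
takes at most two values. The latter has mean $j$ and values of the opposite
parity. It therefore takes two values $i<j<k$, with probabilities
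$(k-j)/(k-i)$ and $(j-i)/(k-i)$. This says that $(i,j,k)$ is alternating and
$x=u^{ijk}/(k-i)$. Conversely, every vector $u^{ijk}/(k-i)$ describes such a
pair of distributions with common mean $j$, so it lies in $L$ and is a zero
of $Q$.
\end{proof}

\section{The dimension in both parities}\label{sec:dim}

It remains to bound the dimension $h$ in \eqref{eq:h} for this set $U$. Take
$\binom n2$ real unknowns $w_{a,b}$, where $1\le a<b\le n$, and call $b-a$
the \textbf{length} of $w_{a,b}$. Let $W$ be the solution space of the
system
\begin{equation}\label{eq:system}
w_{i,k}-w_{i,j}-w_{j,k}=0\qquad\text{for all alternating triples }i<j<k.
\end{equation}

\begin{lemma}[rescaling]\label{lem:rescale}
$h\ge\binom n2-\dim W$.
\end{lemma}

\begin{proof}
Send a symmetric matrix $A$ to the linear form
$\sum_{a<b}(-1)^{b-a}(b-a)A_{ab}\,w_{a,b}$. This map is linear, and for
$u=u^{ijk}$ it sends $uu\T$ to
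\[
(j-i)(k-j)(k-i)\,\bigl(w_{i,k}-w_{i,j}-w_{j,k}\bigr).
\]
So $h$ is at least the rank of \eqref{eq:system}, which is
$\binom n2-\dim W$.
\end{proof}

\begin{lemma}[elimination]\label{lem:elim}
$\dim W\le n+\varepsilon_n$.
\end{lemma}

\begin{proof}
It suffices to show that $w\in W$ is zero if it satisfies the
$n+\varepsilon_n$ conditions
\[
w_{i,i+1}=0\quad(1\le i<n),\qquad w_{1,4}=0,\qquad
w_{1,n}=0\ \text{ if $n$ is even}.
\]
Let $d$ be odd with $1\le d\le n-2$. The alternating triples
$(i,i+d,i+d+1)$ and $(i,i+1,i+d+1)$ give
\[
w_{i,i+d}=w_{i,i+d+1}=w_{i+1,i+d+1}\qquad(1\le i\le n-d-1).
\]
Hence all unknowns of length $d$ or $d+1$ have a common value $c_d$. We have
$c_1=0$, and for $d\ge3$ the alternating triple $(1,4,d+2)$ gives
\[
c_d=w_{1,d+2}=w_{1,4}+w_{4,d+2}=c_{d-2}.
\]
So every $c_d$ is zero. This accounts for all unknowns when $n$ is odd. When
$n$ is even it leaves only $w_{1,n}$, which is zero by assumption.
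\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:zeros}, Lemma~\ref{lem:principle} applies to $L$,
$Q$, and $U$. With Lemmas~\ref{lem:rescale} and~\ref{lem:elim} it yields
\[
p_n\ \ge\ h\ \ge\ \binom n2-n-\varepsilon_n=\frac{n(n-3)}2-\varepsilon_n.
\]
For the other inequality in \eqref{eq:main}, see
\cite[Corollary~5.2]{SBBJS} or the appendix.
\end{proof}

\appendix

\section{The known upper bound}

The following argument is a condensed form of \cite[Section~5]{SBBJS}. It
uses Diananda's theorem \cite{Dia}: a copositive matrix of order at most
four is the sum of a positive semidefinite matrix and a symmetric entrywise
nonnegative matrix.

Let $n\ge5$ and $D=\binom{n+1}2$. For each $s$, the matrices of cp-rank at
most $s$ form a closed set, because the trace bounds the vectors in a
decomposition. The cone $\CP_n$ is closed and convex with nonempty interior.
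So it suffices to prove $\cpr(A)\le D-4$ for an interior point $A$.

Take the largest $t$ for which $M=A-te_1e_1\T$ lies in $\CP_n$. The
off-diagonal entries of $M$ are those of $A$, hence positive. Since $M$ is
positive semidefinite, its diagonal is positive too. A supporting hyperplane
at the boundary point $M$ gives a copositive $S\ne0$ with $\tr(SM)=0$. Write
$M=\sum_rb_rb_r\T$ with $b_r\in\R_+^n$. We claim that the matrices
$b_rb_r\T$ span a space of dimension at most $D-5$.

Each $b_r$ minimizes $x\T Sx$ on $\R_+^n$, so $(b_r)_i(Sb_r)_i=0$ for all
$i$. Thus $Z=b_rb_r\T$ satisfies the linear equations $(SZ)_{ii}=0$. Those
with $S_{ii}>0$ are independent, as one sees by restricting them to diagonal
$Z$. This proves the claim if $S$ has at least five positive diagonal
entries.

Suppose it has at most four. By copositivity, each row of $S$ with a zero
diagonal entry is nonnegative. Diananda's theorem, applied to the principal
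submatrix on the other indices, gives $S=P+N$ with $P$ positive semidefinite
and $N$ entrywise nonnegative. Then $\tr(PM)=\tr(NM)=0$. Since $M$ has
positive entries, $N=0$ and $P\ne0$. All $b_r$ lie in the proper subspace
$\ker P$, so the span has dimension at most $\binom n2=D-n\le D-5$.

The claim and Carath\'eodory's theorem for cones give $\cpr(M)\le D-5$.
Hence $\cpr(A)\le D-4$.

\end{document}
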